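# Simpler Algebrization Barriers to Circuit Lower Bounds via Splitting Missing-String by Columns

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Hu, and Ren (ITCS '26) derived three algebrization barriers from two-party communication lower bounds for a problem called XOR-Missing-String. We give shorter proofs that do not use this problem. We view the oracle as a table and give each *column* to a separate player. Conditioned on a transcript, the entries of a row are independent, and an entropy count shows that any chosen string can still occur as a row. This one lemma has three consequences.

1. There is an oracle $A$, with multilinear extension $\widetilde A$, such that $\text{pr-}\mathsf{PostBPE}^{\widetilde A}$ has linear-size $A$-oracle circuits infinitely often. This is our main theorem.
2. For another oracle, $\text{pr-}\mathsf{BPE}^{\widetilde A}$ has such circuits on all lengths. Chen, Hu, and Ren stated this barrier only for languages.
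3. Their half-exponential barrier for robust Merlin–Arthur machines can be proved by maintaining a single inequality.

## 1 Introduction

Barrier results identify circuit lower bounds that a given family of techniques cannot prove. For techniques based on arithmetization, the relevant barrier is *algebrization* [AW09]. To show that a lower bound for a class $\mathcal C$ does not algebrize, one builds an oracle $A$ such that $\mathcal C$ has small $A$-oracle circuits, even when its machines may query a low-degree extension $\widetilde A$. In this paper, $\widetilde A$ is always the multilinear extension, over all finite fields.

**Missing-String.** The usual construction stores a list of truth tables in the oracle, so that each of them is computed by one oracle gate. A machine defining a hard function must then solve the following problem, studied by Vyas and Williams [VW23].

**Problem 1.1 (Missing-String).** Given a Boolean table with $N$ columns and $m<2^N$ rows, find an $N$-bit string that is not a row.

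**How to divide the table.** Players who hold disjoint parts of $A$ can answer a query to $\widetilde A$ with little communication [AW09]. Chen, Hu, and Ren [CHR26] observed that two players who divide the rows can solve Missing-String by binary search. They therefore introduced the harder problem XOR-Missing-String, in which the answer must differ from every XOR of one row from each player.

We keep the original problem and use $N$ players, one per column. This multiplies the communication by $N$. The overhead is affordable, since $N=2^n$ and the machines already run in time $2^{O(n)}$.

### 1.1 The Barrier for pr-PostBPE

Our main result is a new proof of [CHR26, Theorem 1.3].

**Theorem 1.2.** For some oracle $A$,
$$\text{pr-}\mathsf{PostBPE}^{\widetilde A}\subseteq \text{i.o.-}\mathsf{SIZE}^A[O(n)].$$

The same inclusion follows for $\text{pr-}\mathsf{MA}_{\mathsf E}^{\widetilde A}$, because postselection simulates Merlin–Arthur protocols with polynomial overhead relative to every oracle [HHT97].

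The whole proof is in Section 3. The only outside fact it uses is subadditivity of entropy. It needs no XOR encoding, two-party rectangle lemma, approximate majority covers, or concentration bounds.

### 1.2 The Barrier for pr-BPE

The same method proves [CHR26, Theorem 1.5] and extends it to promise problems.

**Theorem 1.3.** For some oracle $A$,
$$\text{pr-}\mathsf{BPE}^{\widetilde A}\subseteq \mathsf{SIZE}^A[O(n)].$$

The earlier proof uses a lower bound for list-solvers and an induction over families of protocols with shifting error thresholds. We replace both by one recurrence.

### 1.3 The Barrier for Robust $\mathsf{MA}_{\mathsf E}$

Informally, a Merlin–Arthur machine is *$h$-robust* if no oracle lets Merlin certify a truth table of circuit size at most $h(n)$. The formal definition is in Section 5.

**Theorem 1.4.** Let $h:\mathbb N\to\mathbb N$ be strictly increasing, and suppose that $h^*(n):=h(\lceil h(n)/n\rceil)\ge 2^n$ for large $n$. There is an oracle $A$ such that:

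- $\mathsf E^{\widetilde A}\subseteq\mathsf{SIZE}^A[h(n)]$;
- relative to $\widetilde A$, every $h$-robust machine whose running time is $2^{O(n)}$ and at most $h^*(n)$ breaks its promise on all sufficiently large lengths.

In particular, none of these robust machines defines a hard language.

The corresponding result, [CHR26, Theorem 5.4], is stated for robust $\mathsf{MA}_{\mathsf E}$, and its proof treats verifiers of time $2^n$. Theorem 1.4 covers those verifiers under the same hypothesis on $h$. It covers every time bound $2^{O(n)}$ once $h^*(n)\ge2^{\omega(n)}$. We keep the time bound explicit because padding changes $h$, and we make no claim about verifiers that run longer than $h^*(n)$.

### 1.4 Technical Overview

Let $f(A)$ be the acceptance probability of an algorithm that makes few queries to $\widetilde A$, and weight each oracle by $f(A)$. Our *planting lemma* says that, unless the total weight is tiny, we can force some row to equal any given $N$-bit string while keeping a $4^{-N-1}$ fraction of the weight.

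For Theorem 1.2, we score each truth table $w$ by a high power of the probability that the machine outputs it. We then plant the $w$ with the largest average score. Wherever $w$ contradicts the machine, flipping one bit raises the score by a huge factor. Since $w$ is the maximizer, such oracles carry less weight than planting retains.

Theorems 1.3 and 1.4 plant one row for each input length. The former takes fourth powers to protect earlier lengths. The latter uses conditional expectations to avoid the rare oracles on which a robust machine keeps its promise.

### 1.5 Related Works

The closest work is [CHR26], and we know of no other proof of Theorem 1.2. Besides the theorem statements, we take from it the insight that an exponentially small chance of hitting a row suffices after amplification. We also follow its separation of large and small transcript classes, which belongs to the rectangle method (see [Kla03]). The compactness step in Section 4 and the overall plan of Section 5 come from [CHR26] as well.

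Our $N$-player simulation is the computation behind the transfer principle of [AW09], applied to a different partition. Storing truth tables in an oracle goes back to Wilson [Wil85]. Our score is in the spirit of the progress measures of [BFT98, Aar06]. It is a standard fact that most coordinates of a dense set are nearly unbiased; see, for example, [MW19]. What is new here is the partition into columns and the resulting constructions.

On the side of lower bounds, Ren and Williams [RW26] have since shown that $\mathsf E^{\mathrm{pr}\mathsf{MA}}/_1$ requires circuits of near-maximum size.

### 1.6 Open Problems

We do not settle the questions of [CHR26] about $\mathsf{PEXP}$ and unrestricted $\mathsf{MA}_{\mathsf E}$. Our lemma relies on nonnegative weights. Is there a version for differences of acceptance probabilities that is strong enough to handle $\mathsf{PEXP}$?

## 2 Preliminaries

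Logarithms are base $2$, and $\mathbf 1[\cdot]$ denotes an indicator.

### 2.1 Machines and Circuits

A probabilistic machine of time $t$ tosses at most $t$ fair coins and outputs $0$, $1$, or $\bot$. Let $p_b$ be its probability of outputting $b$ on input $x$. The machine **decides $x$ as $b$** if
$$p_b>0\quad\text{and}\quad p_b\ge 2p_{1-b}.$$
Equivalently, it outputs $b$ with probability at least $2/3$ conditioned on not outputting $\bot$.

A promise problem is in $\text{pr-}\mathsf{PostBPE}$ if a machine of time $2^{O(n)}$ decides its yes-instances as $1$ and its no-instances as $0$. Forbidding the output $\bot$ gives $\text{pr-}\mathsf{BPE}$.

A truth table $w\in\{0,1\}^{2^n}$ has a **conflict at $x\in\{0,1\}^n$** if the machine decides $x$ as $1-w_x$. A truth table without conflicts solves the machine's promise problem on length $n$.

Circuit size is the number of wires entering gates. The class $\mathsf{SIZE}^A[s(n)]$ requires $A$-oracle circuits of size at most $s(n)$ on all sufficiently large lengths. The prefix "i.o." weakens this to infinitely many lengths.

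### 2.2 Oracles, Tables, and Tests

An oracle $A$ consists of functions $A_\ell:\{0,1\}^\ell\to\{0,1\}$ for $\ell\ge1$. A query to $\widetilde A$ specifies a length $\ell$, a finite field $\mathbb F$, and a point $z\in\mathbb F^\ell$. Its answer is
$$\sum_{u\in\{0,1\}^\ell}A_\ell(u)\prod_{j:u_j=1}z_j\prod_{j:u_j=0}(1-z_j).\tag{1}$$
A machine is charged at least the $\ell\lceil\log|\mathbb F|\rceil$ steps needed to write $z$.

We view $A_\ell$ as a **table** with $N=2^n$ columns and $m=2^{\ell-n}$ rows, whose $(i,x)$ entry is $A_\ell(i,x)$. Each row is the truth table of a circuit of size $\ell$, namely one oracle gate with $i$ hardwired.

A query algorithm is a finitely supported distribution over finite decision trees that query $\widetilde A$. A **test of cost $T$** is the acceptance probability $f(A)$ of a query algorithm that always receives at most $T$ bits of answers. Here an element of $\mathbb F$ counts as $\lceil\log|\mathbb F|\rceil$ bits. We use three immediate facts.

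- The probability that a time-$t$ machine gives a specified output on a specified input is a test of cost $t$. It depends only on oracle lengths at most $t$.
- A product of tests is a test, and the costs add: run the algorithms independently.
- The indicator that a specified row equals a specified string is a test of cost $N$: read the row over $\mathbb F_2$.

## 3 The Infinitely-Often Barrier for pr-PostBPE

**Theorem 1.2 (Restated).** For some oracle $A$, $\text{pr-}\mathsf{PostBPE}^{\widetilde A}\subseteq \text{i.o.-}\mathsf{SIZE}^A[O(n)]$.

### 3.1 Planting a Row

**Lemma 3.1 (Planting).** Let $A_\ell$ be a uniformly random $m\times N$ table, independent of the rest of $A$, which may be fixed or random. Let $f$ be a test of cost $T\ge1$. Suppose that $\mathbb E f\ge2^{-T}$ and $m\ge36NT$. Then for every $w\in\{0,1\}^N$ there is an $i$ such that
$$\mathbb E\big[f\cdot\mathbf 1[\text{row $i$ is }w]\big]\ge 4^{-N-1}\,\mathbb E f.$$

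*Proof.* Fix the algorithm's coins and the rest of $A$. Acceptance becomes a Boolean function $f'$ of the table.

Give each column to a different player. The sum (1) splits into $N$ partial sums, one per column, so the players can answer a query to the table by announcing these. Simulating the algorithm takes at most $NT$ bits, so there are at most $2^{NT}$ transcripts.

A transcript determines all the queries. A table therefore produces it exactly when each column produces its own announcements. Hence the tables with a given transcript form a **box** $\prod_x B_x$, where $B_x\subseteq\{0,1\}^m$ constrains only column $x$. The function $f'$ is constant on each box.

Call a box *small* if its density is below $2^{-m/12}$. The small boxes have total density at most
$$2^{NT-m/12}\le2^{-2NT}\le2^{-T-1}.$$

Now draw a uniform table from a box that is not small. Its entropy is at least $mN-m/12$. Call an entry *biased* if it takes one of its two values with probability below $1/4$. Such an entry has entropy below $5/6$, so by subadditivity there are at most $m/2$ biased entries. Thus at least half of the rows have none. The entries of such a row lie in different columns and so are independent. It follows that the row equals $w$ with probability at least $4^{-N}$.

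Summing over the accepting boxes that are not small gives, for a uniformly random $i$,
$$\mathbb E_{i,A_\ell}\big[f'\cdot\mathbf 1[\text{row $i$ is }w]\big]\ge\tfrac12\,4^{-N}\big(\mathbb E f'-2^{-T-1}\big).$$
Average this over the coins and the rest of $A$, use $2^{-T-1}\le\frac12\mathbb E f$, and fix the best $i$. ∎

### 3.2 One Machine on One Length

**Lemma 3.2.** Let $M$ be a probabilistic oracle machine of time $2^{cn}$, where $c\ge1$ is an integer. Let $n\ge10$ and $\ell=(c+5)n$, and fix $A$ on all lengths other than $\ell$. Then $A_\ell$, viewed as a table with $2^n$ columns, can be chosen so that one of its rows has no conflict with $M^{\widetilde A}$.

*Proof.* Put $N=2^n$ and $t=2^{cn}$, and let $A_\ell$ be uniform. Let $p_{x,b}(A)$ be the probability that $M^{\widetilde A}(x)$ outputs $b$. For $w\in\{0,1\}^N$, define
$$f_w=\prod_{x\in\{0,1\}^n}\left(\frac{p_{x,w_x}+2^{-t}}{2}\right)^{12N}.$$
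Each fraction is a test of cost $t$: toss a coin, and either run $M$ or accept with probability $2^{-t}$. So for $T=24N^2t$, every $f_w$ is a test of cost $T$ with $f_w\ge2^{-T}$. The table has $N^4t\ge36NT$ rows.

**Choose $w$ maximizing $\mathbb E f_w$.** Lemma 3.1 gives an $i$ with
$$\mathbb E\big[f_w\cdot\mathbf 1[\text{row $i$ is }w]\big]\ge4^{-N-1}\,\mathbb E f_w.\tag{2}$$

Let $w^x$ be $w$ with bit $x$ flipped. Suppose that $w$ has a conflict at $x$ relative to $A$, and put $p=p_{x,1-w_x}(A)$. Then $p_{x,w_x}(A)\le p/2$. Also $p\ge2^{-t}$, since $p>0$ and $M$ tosses at most $t$ coins. Consequently
$$\frac{f_w(A)}{f_{w^x}(A)}\le\left(\frac{p/2+2^{-t}}{p+2^{-t}}\right)^{12N}\le\left(\frac34\right)^{12N}\le16^{-N}.$$
Summing over $x$ and using the choice of $w$,
$$\mathbb E\big[f_w\cdot\mathbf 1[w\text{ has a conflict}]\big]\le16^{-N}\sum_x\mathbb E f_{w^x}\le N16^{-N}\,\mathbb E f_w.\tag{3}$$
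Since $N16^{-N}<4^{-N-1}$ and $\mathbb E f_w>0$, the event in (2) is not contained in the event in (3). So for some table, row $i$ is $w$ and $w$ has no conflict. ∎

### 3.3 Building the Oracle

*Proof of Theorem 1.2.* List all probabilistic oracle machines with clocks of the form $2^{cn}$, so that each occurs infinitely often. Start with the all-zero oracle and no frozen lengths.

For the next machine in the list, choose $n\ge10$ larger than every frozen length. Set $A_{(c+5)n}$ by Lemma 3.2, and freeze all lengths up to $\max\{(c+5)n,2^{cn}\}$.

Later stages change neither this table nor the machine's behavior on length $n$. Relative to the limiting oracle, the machine's promise problem on length $n$ therefore has a circuit of size $(c+5)n$. Each machine is treated on infinitely many lengths. ∎

## 4 The Almost-Everywhere Barrier for pr-BPE

**Theorem 1.3 (Restated).** For some oracle $A$, $\text{pr-}\mathsf{BPE}^{\widetilde A}\subseteq \mathsf{SIZE}^A[O(n)]$.

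From now on we use Hoeffding's inequality in the following form. If $R$ independent trials each succeed with probability at least $2/3$, then the probability that at most half succeed is at most $e^{-R/18}$.

*Proof.* Define a machine $U$ as follows. On an input $1^j01^s0y$ of length $n$, it simulates the $j$-th probabilistic oracle machine on $y$ for at most $2^n$ steps. It outputs $1$ if that machine does, and outputs $0$ in all other cases, including on malformed inputs. Each problem in $\text{pr-}\mathsf{BPE}^{\widetilde A}$ reduces to the promise problem of $U^{\widetilde A}$ by a map $y\mapsto1^j01^{c|y|}0y$. So it suffices to give $U$ linear-size circuits.

Let $n\ge7$, and write $N=2^n$ throughout. Compute a truth table by taking the majority of $N^3$ runs of $U^{\widetilde A}$ on each input of length $n$, breaking ties toward $0$. Let $g_w(A)$ be the probability that the result is $w$. The functions $g_w$ are tests of cost $N^5$, they sum to $1$, and
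$$w\text{ has a conflict with }U^{\widetilde A}\quad\Longrightarrow\quad g_w(A)\le e^{-N^3/18}<2^{-N^2}.\tag{4}$$

Let all bits of $A$ be uniform and independent. View $A_{8n}$ as an $N^7\times N$ table. Starting from $f_6=1$, we choose strings $w_n$ and rows $i_n$ so that
$$f_n=f_{n-1}^4\cdot g_{w_n}\cdot\mathbf 1[\text{row $i_n$ of $A_{8n}$ is }w_n]$$
is a test of cost $2N^5$ with $\mathbb E f_n\ge2^{-N^2+4N}$.

Both bounds hold at $n=6$. Suppose that they hold at $n-1$. By convexity,
$$\mathbb E f_{n-1}^4\ge(\mathbb E f_{n-1})^4\ge2^{-N^2+8N}.$$
Hence some $w_n$ satisfies $\mathbb E[f_{n-1}^4g_{w_n}]\ge2^{-N^2+7N}$. This test has cost $8(N/2)^5+N^5=\frac54N^5$. Since $N^7\ge72N^6$, Lemma 3.1 applies with $T=2N^5$. It gives a row $i_n$ with
$$\mathbb E f_n\ge2^{-N^2+5N-2}\ge2^{-N^2+4N}.$$
Reading the row adds only $N$ to the cost, which completes the induction.

Let $K_n=\{A:f_n(A)\ge2^{-4^n}\}$. These sets are nonempty by the bound on $\mathbb E f_n$, and they are nested because $f_n\le f_{n-1}^4$. Each depends on finitely many bits, so by compactness some $A$ lies in all of them.

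For this $A$ and every $n\ge7$, the string $w_n$ is a row of $A_{8n}$ and $g_{w_n}(A)\ge2^{-N^2}$. By (4), $w_n$ has no conflict. Thus $U^{\widetilde A}$ has circuits of size $8n$. ∎

## 5 The Almost-Everywhere Barrier for Robust $\mathsf{MA}_{\mathsf E}$

### 5.1 Robust Machines

We use the notion of [CHR26, Definition 5.1]. A machine $V$ is a pair of randomized verifiers $(V_0,V_1)$. A verifier *accepts* $x$ if some proof makes it output $1$ with probability at least $2/3$. It *rejects* $x$ if every proof makes it output $1$ with probability at most $1/3$. The running time bounds the proof length.

- $V$ **keeps its promise on length $n$** if, on each input of that length, one verifier accepts and the other rejects.
- $V$ is **$h$-robust** if the following holds for every oracle $B$ and every $n$. Whenever $w\in\{0,1\}^{2^n}$ has a $B$-oracle circuit of size at most $h(n)$, there is an $x$ that $V_{w_x}^{\widetilde B}$ rejects.

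Fix $h$ as in Theorem 1.4. For large $n$ we have $h(n)>n^2$, since otherwise $2^n\le h^*(n)\le h(n)\le n^2$.

**Lemma 5.1.** Let $V$ be $h$-robust with time $t=2^{O(n)}$, and let $A$ be uniform. For large $n$, the probability that $V^{\widetilde A}$ keeps its promise on length $n$ is at most $2^{-2^{h(n)/3}}$.

*Proof.* Put $N=2^n$ and $R=\lceil2^{h(n)/2}\rceil$. Fix a truth table $w$ and proofs $\pi=(\pi_x)_{x\in\{0,1\}^n}$. Let $f_{w,\pi}$ be the probability that, for every $x$, more than half of $R$ runs of $V_{w_x}(x,\pi_x)$ output $1$. This is a test of cost $T=NRt$.

View $A_{h(n)}$ as a table with $N$ columns. For large $n$ it has at least $36NT$ rows. Whenever $w$ is a row, robustness gives $f_{w,\pi}\le e^{-R/18}$. Therefore
$$\mathbb E f_{w,\pi}\le4^{N+1}e^{-R/18}.$$
Indeed, this is immediate if $\mathbb E f_{w,\pi}<2^{-T}$, and otherwise it follows from Lemma 3.1.

If $V$ keeps its promise, then one of the $2^{O(Nt)}$ pairs $(w,\pi)$ has $f_{w,\pi}\ge1-Ne^{-R/18}\ge1/2$. By Markov's inequality and a union bound, this happens with probability at most $2^{O(Nt)}e^{-R/18}\le2^{-2^{h(n)/3}}$. ∎

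### 5.2 Building the Oracle

*Proof of Theorem 1.4.* All probabilities are over a uniform oracle. List the robust machines covered by the theorem. Let $G_{j,n}$ be the event that the $j$-th one keeps its promise on length $n$. Put $\lambda_n=2^{2^{h(n)/4}}$. By Lemma 5.1, we can choose $n_j$ with $\sum_{n\ge n_j}\lambda_n\Pr[G_{j,n}]\le2^{-j}$. Then
$$Z=1+\sum_{j\ge1}\sum_{n\ge n_j}\lambda_n\mathbf 1[G_{j,n}]$$
satisfies $Z\ge1$ and $\mathbb E Z\le2$.

Let $D_k(A)$ be the string of length $4^k$ indexed by pairs $e,x\in\{0,1\}^k$, defined as follows. Its $(e,x)$ entry records whether deterministic machine number $e$, with oracle $\widetilde A$, accepts $x$ within $k^k$ steps.

**The invariant.** Fix a large $k_0$. We construct decreasing sequences of events $S_k$ and $P_k$ for $k\ge k_0$. The event $P_k$ prescribes the oracle on exactly the lengths up to $h(k)$. The indicator of $S_k$ is a test of cost $\sum_{r\le k}4^r(r^r+1)=2^{O(k\log k)}$. We maintain
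$$\Pr[S_k\mid P_k]\ge2^{-6\cdot4^k}\,\mathbb E[Z\mid P_k].\tag{5}$$
To begin, let $S_{k_0}$ contain all oracles, and choose $P_{k_0}$ with $\mathbb E[Z\mid P_{k_0}]\le2$.

**The step.** Put $N=4^k$ and condition on $P_{k-1}$. Let $w$ be the most likely value of $D_k$ within $S_{k-1}$. The event $S'=S_{k-1}\cap\{D_k=w\}$ satisfies
$$\Pr[S'\mid P_{k-1}]\ge2^{-N}\cdot2^{-3N/2}\,\mathbb E[Z\mid P_{k-1}]\ge2^{-3N}.$$
Its indicator has cost $2^{O(k\log k)}$. The table $A_{h(k)}$, viewed with $N$ columns, is still uniform and has at least $2^{k^2-2k}$ rows. As $k_0$ is large, Lemma 3.1 applies. It gives a row $i$ such that
$$S_k=S'\cap\{\text{row $i$ of $A_{h(k)}$ is }w\}$$
satisfies $\Pr[S_k\mid P_{k-1}]\ge2^{-6N}\,\mathbb E[Z\mid P_{k-1}]$. Both sides are averages over the possible extensions $P_k$ of $P_{k-1}$, so some extension satisfies (5). The cost has grown by at most $4^k(k^k+1)$, as required.

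**Deterministic machines.** Let $A$ be the oracle lying in every $P_k$. Membership in $S_k$ depends on finitely many lengths, so it is determined by $P_r$ for large $r$. Since $\Pr[S_k\mid P_r]\ge\Pr[S_r\mid P_r]>0$, we have $A\in S_k$. Hence $D_k(A)$ is a row of $A_{h(k)}$ for every $k>k_0$. Hardwiring this row and the machine number gives $\mathsf E^{\widetilde A}\subseteq\mathsf{SIZE}^A[h(n)]$.

**Robust machines.** Suppose that $A\in G_{j,n}$ for a large $n\ge n_j$, and put $k=\lceil h(n)/n\rceil$. The machine only queries lengths up to $h^*(n)=h(k)$, so $P_k\subseteq G_{j,n}$. Thus $Z\ge\lambda_n$ throughout $P_k$, and (5) gives
$$2^{h(n)/4}\le6\cdot4^k=2^{O(h(n)/n)}.$$
This is false for large $n$. ∎

## References

- **[Aar06]** S. Aaronson. Oracles are subtle but not malicious. *CCC*, 2006.
- **[AW09]** S. Aaronson and A. Wigderson. Algebrization: A new barrier in complexity theory. *ACM Trans. Comput. Theory* 1(1), 2009.
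- **[BFT98]** H. Buhrman, L. Fortnow, and T. Thierauf. Nonrelativizing separations. *CCC*, 1998.
- **[CHR26]** L. Chen, Y. Hu, and H. Ren. New algebrization barriers to circuit lower bounds via communication complexity of Missing-String. *ITCS*, 2026. Statement numbers refer to arXiv:2511.14038.
- **[HHT97]** Y. Han, L. Hemaspaandra, and T. Thierauf. Threshold computation and cryptographic security. *SIAM J. Comput.* 26(1), 1997.
- **[Kla03]** H. Klauck. Rectangle size bounds and threshold covers in communication complexity. *CCC*, 2003.
- **[MW19]** O. Meir and A. Wigderson. Prediction from partial information and hindsight, with application to circuit lower bounds. *Comput. Complexity* 28(2), 2019.
- **[RW26]** H. Ren and R. Williams. Near-maximum circuit lower bounds for exponential time with Merlin-Arthur queries. arXiv:2607.09963, 2026.
- **[VW23]** N. Vyas and R. Williams. On oracles and algorithmic methods for proving lower bounds. *ITCS*, 2023.
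- **[Wil85]** C. Wilson. Relativized circuit complexity. *J. Comput. Syst. Sci.* 31(2), 1985.

## A On the Communication Lower Bound of Chen–Hu–Ren

The proofs above do not use the communication lower bound of [CHR26, Theorem 1.4]. Since it is of independent interest, we record a shortened form of its original proof.

In XOR-Missing-String$(n,m)$, two players each hold a list of $m<2^{n/2}$ strings of length $n$. They must output a string that is not the XOR of one string from each list.

A $\mathsf{PostBPP}$ protocol has complexity $C$ if its public coins and communicated bits number at most $C$ in total. The coins and transcript determine an output, possibly $\bot$. On every input, the output differs from $\bot$ with positive probability, and error is measured conditioned on that event.

**Theorem A.1.** For $n\ge1$, a $\mathsf{PostBPP}$ protocol for XOR-Missing-String$(n,m)$ with error at most $2^{-2n-1}$ has complexity $C\ge m-2$. In particular, this holds for error $2^{-5n}$.

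*Proof.* Let $\mathcal X$ be a set of lists with density above $2^{1-m}$. Call a string *popular* if it occurs in at least a $2^{-n}$ fraction of $\mathcal X$. More than half of all strings are popular. Otherwise, take $2^{n-1}$ unpopular strings. By a union bound, at least half of $\mathcal X$ avoids them all. This is impossible, because only a $2^{-m}$ fraction of all lists does so.

Now let $\mathcal X\times\mathcal Y$ have density above $2^{1-m}$, and let $s$ be any answer. Some $u$ is popular for $\mathcal X$ while $u\oplus s$ is popular for $\mathcal Y$. So $s$ is wrong on at least a $4^{-n}$ fraction of the rectangle.

Over all coin sequences, the protocol has at most $2^C$ rectangles with output other than $\bot$, counted with multiplicity. They cover all inputs, so their densities sum to some $S\ge1$. Counting wrong answers by rectangle and then by input gives
$$4^{-n}\big(S-2^{C+1-m}\big)\le2^{-2n-1}S.$$
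Hence $2^{C+1-m}\ge S/2\ge1/2$, and $C\ge m-2$. ∎
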